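\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{Supercritical cutoff for random neural networks\\ with many inputs and general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
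We pass $m$ inputs through the same random $\tanh$ network of width $N$ and determine the depth at which the joint law of the outputs stops depending on the data. The gain is supercritical, so the dynamics are chaotic. The weights need not be Gaussian, and uniform weights are included. For $m\le N/(\log N)^5$, the $N\times m$ matrix of activations has a unique invariant law on noncoinciding inputs. We prove a total variation cutoff to this law with a bounded window, at a depth given explicitly by the Gram matrix of the data. For $m\ge2$, the worst-case depth over separated data is $\xi_c\log(m\sqrt N)+O(1)$, where $\xi_c$ is the correlation depth of mean-field theory. The range of $m$ is optimal up to a power of $\log N$, since generic data are not forgotten before depth $m/N$. The proof shows that the expanding derivative of the network contracts once it is conditioned on the observed activations.
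\end{abstract}

\tableofcontents

\section{Introduction}

We study the depth at which a random neural network forgets its data. With independent layers, the hidden representations of a data set form a Markov chain indexed by depth. Forgetting the data means that this chain has mixed in total variation.

Avelin and Karlsson \cite{AK} found numerically that random $\tanh$ networks with uniform weights reach equilibrium abruptly. Avelin \cite{Av} proved theorems of this type, including a cutoff at depth of order $\log N$ in the supercritical regime. That work treats Gaussian weights and one input. Under these two restrictions the network reduces exactly to a scalar chain, and the only information to be lost is the norm of the input.

Learning depends on the relations between different inputs. Mean-field theory predicts that these decay on another scale, the correlation depth, which is observed to limit the depth of trainable networks \cite{Poole,SGGS}. This prediction concerns a deterministic recursion at infinite width. It does not say when the information has disappeared from every statistic of a finite network.

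We answer this question in the supercritical regime, for general weights and for almost as many inputs as the width. The chain has dimension $Nm$, it has no scalar reduction, and nearby trajectories separate exponentially.

\subsection{Model and mean-field rates}

Fix a gain $A>1$, put $\phi=\tanh$, and let $G$ be standard normal.

\begin{assumption}\label{ass}
The variable $\xi$ is symmetric, has variance one and a bounded density, and is distributed as $\Psi(G)$ for an increasing Lipschitz function $\Psi$.
\end{assumption}

Gaussian, uniform and truncated Gaussian weights satisfy this assumption. Let $W_1,W_2,\dots$ be independent $N\times N$ matrices whose entries are independent copies of $A\xi/\sqrt N$. A data set is a matrix $X\in[-1,1]^{N\times m}$ with columns $x_1,\dots,x_m$. All columns pass through the same layers:
\begin{equation}\label{chain}
X_0=X,\qquad X_{t+1}=\phi(W_{t+1}X_t).
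\end{equation}
We write $P$ for the transition kernel. The relations $x_a=0$ and $x_a=\pm x_b$ persist forever. We therefore work on the set $\cX$ of data sets for which none of them holds. The chain almost surely remains in $\cX$.

The Gram matrix is $K=K(X)=N^{-1}X^\top X$, and $K^\circ=K-\diag K$ is its off-diagonal part. We call $X$ \emph{$\delta$-separated} if
\begin{equation}\label{sep}
\delta\le K_{aa}\le1,\qquad |K_{ab}|\le(1-\delta)\sqrt{K_{aa}K_{bb}}\quad(a\ne b).
\end{equation}
Such inputs may be linearly dependent. We call $X$ \emph{$\delta$-nondegenerate} if, in addition, $K\succeq\delta I$.

The map $V(q)=\E\phi(A\sqrt q\,G)^2$ is increasing and strictly concave. It has a unique positive fixed point $q_*$, which attracts $(0,1]$; see \cite[Section 2.2]{Av}. Set
\[
\mu=V'(q_*),\qquad \lambda=A^2\bigl(\E\phi'(A\sqrt{q_*}\,G)\bigr)^2 .
\]
We show below that $0<\mu<\lambda<1$. Norms relax at rate $\mu$ and correlations at rate $\lambda$. The correlation depth of \cite{SGGS} is $\xi_c=1/|\log\lambda|$.

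\subsection{Cutoff convention}

For an invariant law $\pi$, put $d_X(t)=\|P^t(X,\cdot)-\pi\|_{\TV}$. The weights are averaged out, not observed. A sequence of chains has \emph{cutoff at $t_N\to\infty$ with bounded window} if
\[
\lim_{c\to\infty}\liminf_{N\to\infty}d_X(\lfloor t_N-c\rfloor)=1,\qquad
\lim_{c\to\infty}\limsup_{N\to\infty}d_X(\lfloor t_N+c\rfloor)=0 .
\]

\subsection{Main results}

For a data set with Gram matrix $K$, define
\begin{equation}\label{tN}
t_N=\max\left\{\frac{\log\bigl(\sqrt N\,\|K^\circ\|_F\bigr)}{|\log\lambda|},\
\frac{\log\bigl(\sqrt N\,\|\diag K-q_*I\|_F\bigr)}{|\log\mu|}\right\},
\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm and $\log0=-\infty$. For $m\ge2$, let $\omega_N=\|K^\circ\|_F^2/(m(m-1))$ be the mean squared overlap of the inputs.

\begin{theorem}[Cutoff for data sets]\label{main}
Let $m=m(N)\le N/(\log N)^5$. For all large $N$, the kernel $P$ has a unique invariant law $\pi$ on $\cX$. Fix $\delta\in(0,1)$, and let $X=X^{(N)}$ be $\delta$-separated with $t_N\to\infty$. Assume one of the following:
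\begin{enumerate}
\item[(a)] $m$ is bounded;
\item[(b)] $\omega_N\ge m^\gamma/N$ for some fixed $\gamma>0$;
\item[(c)] $X$ is $\delta$-nondegenerate and $\omega_N\ge\delta/N$.
\end{enumerate}
Then there is $C<\infty$ such that, for every $c\ge0$,
\begin{equation}\label{window}
\liminf_{N\to\infty}d_X(\lfloor t_N-c\rfloor)\ge1-C\lambda^{2c},\qquad
\limsup_{N\to\infty}d_X(\lfloor t_N+c\rfloor)\le C\lambda^{c}.
\end{equation}
In particular, there is cutoff at $t_N$ with bounded window.
\end{theorem}

Independent random sign vectors have $\omega_N\approx1/N$. Thus (b) and (c) ask only that the data be about as correlated as pure noise, or more. The location $t_N$ depends on the weights only through their variance. For $m=1$, the theorem gives the supercritical cutoff of \cite{Av} for all weights satisfying Assumption~\ref{ass}.

The theorem follows from bounds that hold for every separated data set. Set
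\begin{equation}\label{signal}
s_t=s_t(K)=\sqrt N\bigl(\lambda^t\|K^\circ\|_F+\mu^t\|\diag K-q_*I\|_F\bigr).
\end{equation}

\begin{theorem}[Bounds at finite width]\label{quant}
Fix $\delta,\gamma\in(0,1)$ and $C_0<\infty$. There is $C<\infty$ such that, for all large $N$, all $m\le N/(\log N)^5$, all $\delta$-separated $X$, and $0\le t\le C_0\log N$,
\[
1-C\,\frac{1+m^{2+2\gamma}\lambda^{2t}}{s_t^2}-\frac{C(\log N)^2}{N}
\le d_X(t)\le C\bigl(s_t+m^{1+\gamma}\lambda^t\bigr)+\frac1N .
\]
If $X$ is $\delta$-nondegenerate, then $m^{2+2\gamma}$ can be replaced by $m^2/N$ on the left and $m^{1+\gamma}$ by $m$ on the right.
\end{theorem}

\begin{corollary}[Worst-case cutoff]\label{worst}
Let $2\le m\le N/(\log N)^5$ and $0<\delta\le1/4$. The supremum of $d_X(t)$ over $\delta$-separated data sets has cutoff with bounded window at
\[
\xi_c\log(m\sqrt N).
\]
\end{corollary}

A bounded number of layers beyond this depth, any two separated data sets produce almost the same output law. Since $\mu<\lambda$, two inputs already take a constant factor longer to forget than one.

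The cutoff persists when every layer is rounded to a polynomially fine grid. Let $Q_\varrho$ denote entrywise rounding to the nearest point of $\varrho\mathbb Z$.

\begin{corollary}[Finite precision]\label{round}
In the setting of Theorem~\ref{main}, let $Y_0=Q_\varrho X$ and $Y_{t+1}=Q_\varrho\phi(W_{t+1}Y_t)$. If $\varrho N^{3/2}A^{t_N}\to0$, then \eqref{window} also holds for the distance between the law of $Y_t$ and $(Q_\varrho)_\#\pi$.
\end{corollary}

Finally, mixing at logarithmic depth is impossible when $m\gg N\log N$.

\begin{proposition}[Too many inputs]\label{obstruction}
Let $N,m$ be arbitrary and $1\le t<m/N$. For every probability measure $\nu$ and Lebesgue-almost every $X$, we have $\|P^t(X,\cdot)-\nu\|_{\TV}=1$.
\end{proposition}

We do not identify a cutoff profile or treat $m$ between $N/(\log N)^5$ and $N\log N$. When $m\to\infty$ and $\omega_N\ll1/N$, the two bounds in Theorem~\ref{quant} need not match.

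\subsection{Previous work and novelty}

The closest result is the supercritical cutoff in \cite{Av}. It is proved by a monotone coupling of scalar radii, which is unavailable for several inputs or non-Gaussian weights. We borrow its final step, in which one extra layer turns a close coupling into a total variation bound. The experiments in \cite{AK} and the absorption cutoffs in \cite{Av} concern subcritical gains, which we do not consider.

The rates $\mu$ and $\lambda$ come from \cite{Poole,SGGS}. Das, Gollapudi, Kumar and Panigrahy \cite{DGKP} showed that the outputs of Gaussian sign networks of logarithmic depth are approximately $m$-wise independent for $m$ up to about $N^{1/4}$. They also used sign symmetry to control mean correlations. Agarwal, Awasthi and Kale \cite{AAK} used Hermite expansions to show that depth improves the conditioning of the Gram matrix, as we do in Lemma~\ref{track}. Joudaki, Daneshmand and Bach \cite{JDB} study batch-normalized networks under the hypothesis that the chain of representations is geometrically ergodic. For ergodicity of deep Gaussian processes, see \cite{DGST,KM}. Quantitative central limit theorems such as \cite{FHMNP,BR,Celli} compare a network with its Gaussian limit. We instead compare the network with its own invariant law and use no Gaussian approximation in dimension $m$. We know of no earlier total variation cutoff for these networks with more than one input or with non-Gaussian weights.

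Several tools have known antecedents. Conditioning a derivative flow on the underlying trajectory is due to Elworthy and Yor \cite{EY}. Integration by parts in a smooth component of the noise follows Bally and Caramellino \cite{BC}. Lemma~\ref{cond} is an instance of the near-linearity of conditional means found by Hall and Li \cite{HL}; see also \cite{SL}. We need it for prescribed projections of almost full dimension. Inverse distances as Lyapunov functions for two-point motions go back to Baxendale and Stroock \cite{BS}. The lower bound uses an approximate eigenfunction, as in Wilson's method \cite{Wilson}.

\subsection{Proof overview and organization}

Differentiating \eqref{chain} in the data gives a tangent matrix that grows exponentially. Only its conditional expectation given the activations affects the law of the chain. For Gaussian weights, this conditioning removes the part of each tangent column that is orthogonal to the current data. For general weights, we show that it reduces that part by a factor of order $\sqrt{m/N}$. The remaining part follows the linearized mean-field recursion and contracts at rates $\lambda$ and $\mu$.

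We join two data sets by a path with $2N$ input coordinates, along which the Gram matrix interpolates exactly. Integrating the conditioned tangent along this path gives a Wasserstein bound, and one more layer gives the upper bound. The same tangent estimate controls the bias and variance of linear statistics of the Gram matrix. This gives the lower bound.

Section~\ref{s2} collects the common estimates, which are proved in Appendix~\ref{app}. Section~\ref{s3} treats one layer, and Section~\ref{s4} proves the contraction. Section~\ref{s5} constructs and localizes the invariant law. The main results are proved in Section~\ref{s6}.

\section{The Gram chain and common estimates}\label{s2}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the $L^p$ norm of a random variable or vector, and $\circ$ for the entrywise product. Put
\[
\ell=\log N,\qquad \eps=\sqrt{m/N},\qquad \eta=\ell\eps .
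\]
Unless stated otherwise, $N$ is large, $m\le N/\ell^5$, and all times are at most $C_0\ell$. In particular, $\eta\ell\to0$. Constants may depend on $A,\delta,\gamma,C_0$ and the law of $\xi$. We decrease $\delta$ so that $\delta\le q_*$. A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$. An event is \emph{overwhelming} if its complement has negligible probability.

We allow the initial matrix $X$ to have $n\in\{N,2N\}$ rows with entries in $[-1,1]$. In both cases $K(X)=N^{-1}X^\top X$, and $W_1$ is $N\times n$ with the same entry law as before. We write $K_t=K(X_t)$ and $\cF_t=\sigma(X_1,\dots,X_t)$.

\subsection{The weights}

Let $L$ be the Lipschitz constant of $\Psi$, and let $\boldsymbol\xi$ be a vector of independent copies of $\xi$. We use four facts.
\begin{enumerate}
\item[(W1)] $\Var f(\boldsymbol\xi)\le L^2\E|\nabla f(\boldsymbol\xi)|^2$, and $\langle\theta,\boldsymbol\xi\rangle$ is uniformly subgaussian for $|\theta|=1$.
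\item[(W2)] The densities of $\langle\theta,\boldsymbol\xi\rangle$, $|\theta|=1$, are uniformly bounded.
\item[(W3)] There is a function $0\le\tau\le L^2$ with $\E\tau(\xi)=1$ and $\E[\xi f(\xi)]=\E[\tau(\xi)f'(\xi)]$ for Lipschitz $f\in C^1$.
\item[(W4)] $\xi$ is distributed as $\beta U+(1-\beta)U'$, where $\beta,U,U'$ are independent, $\beta$ is Bernoulli with parameter $p>0$, and $U$ has a compactly supported $C^1$ density $u$ with $\int u'^2/u<\infty$.
\end{enumerate}
The first follows from the Gaussian Poincar\'e and concentration inequalities. The second is \cite[Theorem 1.2]{RV}. For the last two, let $p_\xi$ and $p_G$ be the densities of $\xi$ and $G$. The map $\Psi$ is odd, and $p_\xi(x)\ge p_G(\Psi^{-1}(x))/L$ almost everywhere on the support. Hence $p_\xi$ dominates a multiple of a smooth bump, which gives (W4). For (W3), take $\tau(x)=p_\xi(x)^{-1}\int_x^\infty yp_\xi(y)\,dy$. This function is even, and for $x=\Psi(g)\ge0$ the integral is at most $L\E[G\one_{G>g}]=Lp_G(g)$.

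We also use two inequalities from \cite{Tropp} for sums of independent symmetric $m\times m$ matrices of norm at most $B$. If the summands are positive semidefinite and the expected sum is at least $uI$, then the sum is at least $uI/2$ except with probability $me^{-u/(8B)}$ (matrix Chernoff). If they are centered and the sum of their expected squares has norm at most $v$, then the sum has norm at most $u$ except with probability $2m\exp(-u^2/(2v+2Bu/3))$ (matrix Bernstein).

\subsection{The mean map}

For $K\succeq0$ and $g\sim\mathcal N(0,A^2K)$, define $\cV(K)=\E[\phi(g)\phi(g)^\top]$. For $1\le b\le m$, define a linear map on $\R^m$ by
\begin{equation}\label{M}
(M_b(K)y)_a=A^2\E[\phi'(g_a)\phi'(g_b)]\,y_a+A^2\E[\phi(g_a)\phi''(g_b)]\,y_b .
\end{equation}
In particular, $(M_b(K)y)_b=V'(K_{bb})y_b$. The entry $\cV(K)_{ab}$ and the two coefficients in \eqref{M} depend only on $K_{aa},K_{ab},K_{bb}$. By Gaussian interpolation, they have bounded derivatives of every order on the positive semidefinite cone. The same formula gives, for an $m\times m$ matrix $y$,
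\begin{equation}\label{DV}
D\cV(K)[y+y^\top]=y'+y'^\top,\qquad y'e_b=M_b(K)\,ye_b\quad(1\le b\le m).
\end{equation}
Let $\cK_\delta$ be the set of positive semidefinite matrices satisfying \eqref{sep}. Put $\bar K_t=\cV^t(K)$ and $\chi(q)=A^2\E\phi'(A\sqrt q\,G)^2$.

\begin{lemma}\label{mf}
We have $0<\mu<\lambda<1<\chi(q_*)$. If $K\in\cK_\delta$, then $\bar K_t\in\cK_\delta$ for all $t\ge0$, and for $a\ne b$,
\begin{equation}\label{mf1}
|\bar K_{t,bb}-q_*|\asymp\mu^t|K_{bb}-q_*|,\qquad |\bar K_{t,ab}|\asymp\lambda^t|K_{ab}| .
\end{equation}
If $\bar y_{t+1}=M_b(\bar K_t)\bar y_t$, then
\begin{equation}\label{mf2}
|\bar y_{t,b}|\le C\mu^t|\bar y_{0,b}|,\qquad
|\bar y_{t,a}|\le C\lambda^t\bigl(|\bar y_{0,a}|+|K_{ab}||\bar y_{0,b}|\bigr).
\end{equation}
\end{lemma}

Thus $s_t(K)\asymp\sqrt N\|\bar K_t-q_*I\|_F$. By \eqref{DV} and \eqref{mf2}, for $K\in\cK_\delta$ and symmetric $E$,
\begin{equation}\label{mf3}
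|(D\cV^t(K)[E])_{ab}|\le C\lambda^t\bigl(|E_{aa}|+|E_{ab}|+|E_{bb}|\bigr).
\end{equation}

\subsection{Tracking the Gram matrix}

Given $X$, the rows of $W_1X$ are independent copies of $h=AN^{-1/2}X^\top\boldsymbol\xi$. We compare $h$ with a Gaussian vector only two coordinates at a time.

\begin{lemma}\label{lind}
For all $X\in[-1,1]^{n\times m}$, $v\in\R^n$ and $a,b$,
\begin{gather*}
\E[\phi(h_a)\phi(h_b)]=\cV(K)_{ab}+O(N^{-1}),\\
\E\bigl[\phi(h_a)\phi'(h_b)AN^{-1/2}\langle v,\boldsymbol\xi\rangle\bigr]
=\bigl(M_b(K)X^\top v/N\bigr)_a+O(N^{-3/2}|v|).
\end{gather*}
\end{lemma}

\begin{lemma}\label{track}
Let $X$ be $\delta$-separated.
\begin{enumerate}
\item[(i)] $\|K_{t,ab}-\bar K_{t,ab}\|_2\le C/\sqrt N$ and $|\E K_{t,aa}-\bar K_{t,aa}|\le C/N$.
\item[(ii)] With overwhelming probability, for all $t\le C_0\ell$,
\[
\max_{a,b}|K_{t,ab}-\bar K_{t,ab}|\le\ell/\sqrt N,\qquad \|K_t\|\le C(1+\lambda^t\|K^\circ\|_F).
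\]
\item[(iii)] If $X$ is $\delta$-nondegenerate, then $K_t\succeq\delta^2I/4$ for all $t\le C_0\ell$ with overwhelming probability.
\item[(iv)] Let $t_1=1+\lceil\gamma\log m/|\log\lambda|\rceil$. There is a constant $\delta'>0$ such that $X_{t_1}$ is $\delta'$-nondegenerate with overwhelming probability.
\end{enumerate}
\end{lemma}

\section{Conditioning and smoothing in one layer}\label{s3}

Throughout this section, $X$ is $\delta$-nondegenerate. Both estimates below rest on one integration by parts formula, which uses half of the weights to differentiate in a direction determined by the other half.

\subsection{Integration by parts}

Let $z_j$ be row $j$ of $N^{-1/2}X$, and put $S=\sum_j\xi_jz_j$, so that $h=AS$. We have $|z_j|\le\eps$ and $\sum_jz_jz_j^\top\succeq\delta I$. The matrix Chernoff bound, applied to a random partition, gives a deterministic partition $J_1\cup J_2$ of the rows with $\sum_{j\in J_k}z_jz_j^\top\succeq\delta I/4$ for $k=1,2$. Write $k'=3-k$.

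Split $\xi_j=\beta_jU_j+(1-\beta_j)U_j'$ as in (W4), and set
\[
\Gamma_k=\sum_{j\in J_k}\beta_jz_jz_j^\top,\qquad \cE_k=\{\Gamma_k\succeq p\delta I/8\}.
\]
The same bound gives $\mathbb P(\cE_k^c)\le\varpi:=me^{-c/\eps^2}$, which is negligible.

Let $Y\in\R^m$ be square integrable, vanish outside $\cE_k$, and be a function of the splitting variables other than $(U_j)_{j\in J_k}$. With $\psi=-u'/u$, define
\[
I_k(Y)=\sum_{j\in J_k}\beta_j\psi(U_j)\,\langle z_j,\Gamma_k^{-1}Y\rangle .
\]
Since $\partial_{U_j}f(S)=\beta_j\langle z_j,\nabla f(S)\rangle$, integration by parts in each $U_j$ gives, for $f\in C_b^1(\R^m)$,
\begin{equation}\label{ibp}
\E\langle Y,\nabla f(S)\rangle=\E[f(S)I_k(Y)],\qquad \E I_k(Y)=0,\qquad \|I_k(Y)\|_2\le C\|Y\|_2 .
\end{equation}
The last bound holds because the conditional variance of $I_k(Y)$ equals $\E\psi(U)^2\,\langle Y,\Gamma_k^{-1}Y\rangle$. Its constant does not depend on $m$.

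\subsection{Conditional means}

\begin{lemma}\label{cond}
For every $v\in\R^n$,
\[
\bigl\|\E\bigl[AN^{-1/2}\langle v,\boldsymbol\xi\rangle\,\big|\,h\bigr]\bigr\|_2
\le C\Bigl(\frac{|X^\top v|}N+\eps\frac{|v|}{\sqrt N}\Bigr).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to orthogonal directions.}
The projection of $v$ onto the columns of $X$ has norm at most $|X^\top v|/\sqrt{\delta N}$. Its contribution is therefore bounded by the first term. We may assume that $\sum_jv_jz_j=0$ and $|v|=1$. By density, it suffices to prove
\[
|\E[\langle v,\boldsymbol\xi\rangle f(S)]|\le C\eps
\]
for $f\in C_b^1$ with $\|f(S)\|_2=1$.

\emph{Step 2: Stein's identity in each block.}
Put $F_k=\sum_{j\in J_k}v_j\xi_j$ and $Y_k=\sum_{j\in J_k}v_j\tau(\xi_j)z_j$. The event $\cE_{k'}$ is independent of block $k$. Hence (W3) and the Cauchy--Schwarz inequality give
\[
\E[F_kf(S)]=\E\bigl[\one_{\cE_{k'}}\langle Y_k,\nabla f(S)\rangle\bigr]+O(\varpi^{1/2}).
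\]
Write $Y_k=\tilde Y_k+y_k$, where $y_k=\E Y_k=\sum_{j\in J_k}v_jz_j$. By independence,
\[
\E|\tilde Y_k|^2=\Var\tau(\xi)\sum_{j\in J_k}v_j^2|z_j|^2\le C\eps^2 .
\]
Formula \eqref{ibp} in block $k'$ bounds the contribution of $\tilde Y_k$ by $C\eps$.

\emph{Step 3: Cancellation of the means.}
We have $y_2=-y_1$ and $|y_1|\le\sqrt{2m}$. The two means together contribute
\[
\E\bigl[(\one_{\cE_2\setminus\cE_1}-\one_{\cE_1\setminus\cE_2})\langle y_1,\nabla f(S)\rangle\bigr].
\]
Apply \eqref{ibp} in block $2$ to the first term and in block $1$ to the second. The result is $O(\sqrt{m\varpi})$, which is negligible and hence $O(\eps)$.
\end{proof}

\subsection{Total variation after one layer}

\begin{lemma}\label{smooth}
Let $n=N$. For every $X'\in\R^{N\times m}$,
\[
\|P(X,\cdot)-P(X',\cdot)\|_{\TV}\le C\|X-X'\|_F+2N\varpi .
\]
\end{lemma}

\begin{proof}
We may assume that $\Delta=X'-X$ satisfies $\|\Delta\|_F\le1$. Put $X(s)=X+s\Delta$ for $0\le s\le1$. Split every row $\boldsymbol\xi_i$ of the weights, using the partition chosen for $X$. Let $\cE^i=\cE_1^i\cap\cE_2^i$ be the good event for row $i$, defined with $X$, and let $\cE=\bigcap_i\cE^i$. Then $\mathbb P(\cE^c)\le2N\varpi$.

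Replacing $X$ by $X(s)$ changes the singular values of any submatrix of $N^{-1/2}X$ by at most $N^{-1/2}$. Thus, on $\cE^i$, the matrices $\Gamma_k$ built from $X(s)$ are at least $p\delta I/16$, and \eqref{ibp} remains valid.

Let $S(s)$ have rows $N^{-1/2}X(s)^\top\boldsymbol\xi_i$. The derivative of row $i$ is $Y_{i,1}+Y_{i,2}$, where $Y_{i,k}=N^{-1/2}\sum_{j\in J_k}\xi_{ij}\Delta_j$ and $\Delta_j$ is row $j$ of $\Delta$. We integrate $Y_{i,k}$ by parts in block $k'$ of row $i$. For $f\in C_b^1$ with $|f|\le1$, this gives
\[
\frac d{ds}\E[\one_{\cE}f(S(s))]=\E\Bigl[\one_{\cE}f(S(s))\sum_{i=1}^NZ_i\Bigr],\qquad
Z_i=\sum_{k=1}^2I_{k'}(\one_{\cE^i}Y_{i,k}).
\]
The $Z_i$ are independent and centered, with $\E Z_i^2\le C\|\Delta\|_F^2/N$. The derivative is therefore at most $C\|\Delta\|_F$ in absolute value. Integrate in $s$, add the contribution of $\cE^c$, and push forward by $\phi(A\,\cdot)$.
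\end{proof}

\section{Contraction of the conditioned tangent}\label{s4}

Fix a direction $\Delta_0\in\R^{n\times m}$, and define
\[
\Delta_{t+1}=\phi'(W_{t+1}X_t)\circ\E[W_{t+1}\Delta_t\mid\cF_{t+1}] .
\]
Since $\phi$ is injective, $W_{t+1}X_t$ is $\cF_{t+1}$-measurable. For $f\in C^1$, differentiation under the expectation and conditioning on $\cF_1$ give $\partial_{\Delta_0}Pf(X)=\E\langle\nabla f(X_1),\Delta_1\rangle$. By iteration,
\begin{equation}\label{rep}
\partial_{\Delta_0}P^Tf(X)=\E\langle\nabla f(X_T),\Delta_T\rangle .
\end{equation}

The columns of $\Delta_t$ can be studied separately. Fix $b$, let $v_t=\Delta_te_b$, and set
\[
y_t=X_t^\top v_t/N\in\R^m,\qquad w_t=|v_t|/\sqrt N .
\]
Let $\bar y_0=y_0$ and $\bar y_{t+1}=M_b(\bar K_t)\bar y_t$. Define
\[
r=|y_{0,b}|,\qquad \sigma=\Bigl(\sum_{a\ne b}y_{0,a}^2\Bigr)^{1/2}+r\,|K^\circ e_b| .
\]
Then $r\le w_0$, and \eqref{mf2} gives
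\begin{equation}\label{ybar}
|\bar y_t|\le C(\lambda^t\sigma+\mu^tr).
\end{equation}

\begin{proposition}\label{tangent}
Let $X$ be $\delta$-nondegenerate. For $1\le T\le C_0\ell$,
\begin{align}
\|y_T-\bar y_T\|_2&\le C\lambda^T(\eps T\sigma+\eps r+\eps^2w_0),\label{tan1}\\
\|w_T\|_2&\le C(\lambda^T\sigma+\mu^Tr+\eps\lambda^Tw_0).\label{tan2}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: One transition.}
Condition on $\cF_t$. Let $h_i$ and $\boldsymbol\xi_i$ be the $i$th rows of the next preactivation and of the normalized weight matrix. The pairs $(h_i,\zeta_i)$, where $\zeta_i=\E[AN^{-1/2}\langle v_t,\boldsymbol\xi_i\rangle\mid h_i,\cF_t]$, are independent and identically distributed, and
\[
v_{t+1,i}=\phi'(h_{ib})\zeta_i,\qquad y_{t+1}=\frac1N\sum_{i=1}^N\phi(h_i)\phi'(h_{ib})\zeta_i .
\]
Put $Z_t^2=\E[\zeta_1^2\mid\cF_t]$. Then $\E[w_{t+1}^2\mid\cF_t]\le Z_t^2$, and each coordinate of $y_{t+1}$ has conditional variance at most $Z_t^2/N$. By Lemma~\ref{lind}, its conditional mean is the corresponding coordinate of $M_b(K_t)y_t$, up to $O(w_t/N)$. On the overwhelming event of Lemma~\ref{track}(iii), Lemma~\ref{cond} gives
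\begin{equation}\label{Z}
Z_t\le C(|y_t|+\eps w_t).
\end{equation}

Jensen's inequality and (W1) give $\E[w_{t+1}^4\mid\cF_t]\le Cw_t^4$, so $\|w_t\|_4\le N^Cw_0$. Also $|y_t|\le\sqrt m\,w_t$ and $Z_t\le Aw_t$. The exceptional events of Lemma~\ref{track} therefore add only a negligible multiple of $w_0$ to each $L^2$ estimate below. Since $\lambda^T\ge N^{-C}$, these terms are absorbed in $\eps^2\lambda^Tw_0$, and we omit them.

\emph{Step 2: The error recursion.}
An error in coordinate $b$ feeds all other coordinates, so we use the norm $|y|_*=|y|+\sqrt m\,|y_b|$. By \eqref{mf2}, a product of $j$ consecutive matrices $M_b(\bar K_t)$ has norm at most $C\lambda^j$ for $|\cdot|_*$. The error $u_t=y_t-\bar y_t$ satisfies $u_0=0$ and
\[
u_{t+1}=M_b(\bar K_t)u_t+B_t\bar y_t+B_tu_t+\bigl(y_{t+1}-M_b(K_t)y_t\bigr),
\]
where $B_t=M_b(K_t)-M_b(\bar K_t)$. Write $\hat u_t=\||u_t|_*\|_2$ and $\hat w_t=\|w_t\|_2$.

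The coefficients in \eqref{M} are Lipschitz. Hence Lemma~\ref{track}(i) gives $\||B_t\bar y_t|_*\|_2\le C\eps|\bar y_t|$, and Lemma~\ref{track}(ii) gives $|B_tu_t|_*\le C\eta|u_t|$. By Step~1, the last term has size at most $C\eps\|Z_t\|_2+C\sqrt m\,\hat w_t/N$. Using \eqref{Z} and $\sqrt m/N\le\eps^2$, we obtain
\begin{align}
\hat u_t&\le C\sum_{s<t}\lambda^{t-s}\bigl(\eps|\bar y_s|+\eta\hat u_s+\eps^2\hat w_s\bigr),\label{rec1}\\
\hat w_{t+1}&\le C\bigl(|\bar y_t|+\hat u_t+\eps\hat w_t\bigr).\label{rec2}
\end{align}

\emph{Step 3: Solving the recursion.}
Put $u^*=\max_{t\le T}\lambda^{-t}\hat u_t$. Since $\mu<\lambda$, \eqref{ybar} gives $\sum_{s<T}\lambda^{-s}|\bar y_s|\le C(T\sigma+r)$. Summing \eqref{rec2} and using $\eps\to0$ yields
\[
\sum_{s<T}\lambda^{-s}\hat w_s\le C(w_0+T\sigma+r+Tu^*).
\]
Substitution in \eqref{rec1} gives $u^*\le C(\eps T\sigma+\eps r+\eps^2w_0)+C\eta Tu^*$. Since $\eta T\to0$, this proves \eqref{tan1}. Now $\eps T\le1$ and $r\le w_0$, so \eqref{rec2} becomes
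\[
\hat w_{t+1}\le C\eps\hat w_t+C(\lambda^t\sigma+\mu^tr+\eps\lambda^tw_0).
\]
For large $N$ we have $C\eps\le\mu/2$, and iteration gives \eqref{tan2}.
\end{proof}

\section{The invariant law}\label{s5}

We must rule out that an invariant law spends its time near the absorbing sets. All of these are diagonals for pairs of trajectories: the pair $(x,-x)$ covers $x=0$, and $(x,\pm y)$ covers $x=\pm y$. We first show that the diagonal is repelling.

\subsection{Repulsion of two trajectories}

Let $x_0,y_0\in[-1,1]^N$ with $x_0\ne0$ and $x_0\ne y_0$. Run both through the same layers, and put $D_t=|x_t-y_t|/\sqrt N$.

\begin{lemma}\label{repel}
There are constants $k,C$ such that, for large $N$ and all such pairs,
\[
\E(D_0/D_1)^2\le C,\qquad \E D_k^{-1}\le\tfrac12D_0^{-1}+C .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Negative moments and delocalization.}
Let $e$ and $f$ be the unit vectors along $x_0$ and $x_0-y_0$. Then $x_{1,i}-y_{1,i}=D_0Z_i$, where the $Z_i=Ag_i\langle f,\boldsymbol\xi_i\rangle$ are independent and identically distributed, and
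\[
\exp\bigl(-2|(W_1x_0)_i|-2|(W_1y_0)_i|\bigr)\le g_i\le1 .
\]
By (W1), (W2) and the Cauchy--Schwarz inequality, $\E|Z_1|^{-1/4}\le C$ and $\E Z_1^8\le C$. The arithmetic--geometric mean inequality and Jensen's inequality give, for $N\ge8$,
\[
\E(D_0/D_1)^2=\E\Bigl(\frac1N\sum_iZ_i^2\Bigr)^{-1}\le\bigl(\E|Z_1|^{-2/N}\bigr)^N\le\bigl(\E|Z_1|^{-1/4}\bigr)^8\le C .
\]
In particular, $\E(D_0/D_j)^2\le C^j$.

Call a pair $(x,y)$ \emph{spread} if $N\sum_iv_i^4\le C_*|v|^4$ for both $v=x$ and $v=x-y$. We have $\E Z_1^2\ge c$. For a large constant $C_*$, Chebyshev's inequality, applied also to the pair $(x_0,-x_0)$, shows that $(x_1,y_1)$ is spread with probability $1-O(1/N)$. This holds from every starting pair.

\emph{Step 2: The limit of close pairs.}
Put $q=|x_0|^2/N$ and $\theta=\langle e,f\rangle$. Consider a sequence of spread pairs with $N\to\infty$, $D_0\to0$, and $(q,\theta)$ convergent in $[0,1]\times[-1,1]$. We use the same letters for the limit. By Lyapunov's central limit theorem and (W1), the pair $(x_{1,i}/(A\sqrt q),Z_i)$ converges, with all moments, to
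\[
\phi_q(G)=\frac{\phi(A\sqrt q\,G)}{A\sqrt q},\qquad
Z=A\phi'(A\sqrt q\,G)\bigl(\theta G+\sqrt{1-\theta^2}\,G'\bigr).
\]
Here $G'$ is an independent copy of $G$, and $\phi_0(G)=G$. By Chebyshev's inequality, $D_1/D_0\to\Lambda(q,\theta):=\|Z\|_2$ in probability, and the new parameters converge in probability to
\[
\Theta(q,\theta)=\Bigl(V(q),\ \frac{\E[Z\phi_q(G)]}{\|Z\|_2\|\phi_q(G)\|_2}\Bigr).
\]
Both $\Theta$ and $\Lambda>0$ are continuous on $[0,1]\times[-1,1]$. The new pair is again spread and close with probability tending to one. Hence, for every fixed $j$,
\[
D_j/D_0\to\Lambda_j(q,\theta):=\prod_{i<j}\Lambda(\Theta^i(q,\theta))\quad\text{in probability.}
\]

\emph{Step 3: Uniform expansion.}
If $q=0$, then $\Lambda_j=A^j$. Let $q>0$ and write $(q_i,\theta_i)=\Theta^i(q,\theta)$. The squared $L^2$ distance from $Z$ to the line spanned by $\phi_q(G)$ is
\[
\Lambda(q,\theta)^2(1-\theta_1^2)=\chi(q)(1-\theta^2)+\kappa(q)\theta^2 ,
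\]
where $\kappa(q)$ is the squared distance from $AG\phi'(A\sqrt q\,G)$ to that line. Since $u\phi'(u)$ is not a multiple of $\phi(u)$, we have $\kappa(q)>0$. Thus $\theta_1^2<1$, and iteration gives
\[
\Lambda_j^2\ge\Lambda_1^2(1-\theta_1^2)\prod_{i=1}^{j-1}\chi(q_i)\to\infty,
\]
because $\chi(q_i)\to\chi(q_*)>1$. By compactness, there is $j_0$ such that every $(q,\theta)$ has $\Lambda_j>2$ for some $j\le j_0$. Concatenating these blocks gives $\min\Lambda_j\ge c\,2^{\lfloor j/j_0\rfloor}$.

\emph{Step 4: The drift inequality.}
Start from arbitrary pairs with $N\to\infty$ and $D_0\to0$. Apply Step~2 from time one, along subsequences. The second moments in Step~1 give uniform integrability, so
\[
\limsup\E(D_0/D_{j+1})\le C/\min\Lambda_j ,
\]
with $C$ independent of $j$. Choose $j$ so that the right side is at most $1/4$, and put $k=j+1$. There is then $\rho>0$ such that $\E D_k^{-1}\le\frac12D_0^{-1}$ whenever $N$ is large and $D_0\le\rho$. For $D_0>\rho$, Step~1 gives $\E D_k^{-1}\le C$.
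\end{proof}

\subsection{Existence and localization}

\begin{proposition}\label{local}
For large $N$, the kernel $P$ has an invariant law on $\cX$. There is $\delta_1>0$ such that, under every such law $\pi$, the state is $\delta_1$-nondegenerate with overwhelming probability, and
\begin{equation}\label{statmom}
\E_\pi(K-q_*I)_{ab}^2\le C/N\qquad\text{for all }a,b .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Existence.}
For two distinct columns $x,y$, set
\[
\cW=\sqrt N\bigl(|2x|^{-1}+|2y|^{-1}+|x-y|^{-1}+|x+y|^{-1}\bigr).
\]
If $m=1$, keep only the first term and read the argument below with $1\times1$ Gram matrices. Lemma~\ref{repel} gives
\begin{equation}\label{foster}
P^{jk}\cW\le2^{-j}\cW+C_1,\qquad P^j\cW^2\le C^j\cW^2\qquad(j\ge1).
\end{equation}
The chain is Feller on the compact cube, so Ces\`aro limits started in $\cX$ are invariant. Each $\cW$ is lower semicontinuous and has bounded expectation along the chain. These limits are therefore carried by $\cX$. If $\pi$ is any invariant law on $\cX$, then $\pi(\cW\wedge R)\le\pi((2^{-j}\cW+C_1)\wedge R)$. Letting $j\to\infty$ and then $R\to\infty$ gives $\pi(\cW)\le C_1$.

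\emph{Step 2: Entrance from a compact set.}
View $\cW$ as a function of the $2\times2$ Gram matrix of the pair. Fix $R>\max\{4C_1,\cW(q_*I)\}$. On the compact set $\{\cW\le R\}$, either the matrix is invertible, or it has rank one and unequal positive diagonal entries. In both cases its image under $\cV$ is invertible, because $\phi(su)$ and $\phi(s'u)$ are not proportional for $0<s<s'$. The image of $\{\cW\le R\}$ thus lies in some $\cK_\delta$. By Lemma~\ref{mf}, $\cV^t\to q_*I$ uniformly on this set.

Choose a neighborhood $\mathcal N\subset\cK_{q_*/2}\cap\{\cW\le R\}$ of $q_*I$. Take a fixed $n_0=jk$, with $j\ge2$, so large that $\cV^{n_0}(\{\cW\le R\})$ lies in the interior of $\mathcal N$. Lemma~\ref{lind}, Hoeffding's inequality and the Lipschitz continuity of $\cV$ show that, from $\{\cW\le R\}$, the Gram matrix at time $n_0$ lies in $\mathcal N$ except with probability $Ce^{-cN}$.

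\emph{Step 3: Localization.}
Put $\cW'=\cW\one_{\{\cW>R\}}$. On $\{\cW>R\}$, \eqref{foster} gives $P^{n_0}\cW'\le\cW'/2$. On $\{\cW\le R\}$, Step~2, \eqref{foster} and the Cauchy--Schwarz inequality give $P^{n_0}\cW'\le Ce^{-cN}$. Integration against $\pi$ yields $\pi(\cW')\le Ce^{-cN}$. By invariance, Step~2 and a union bound over pairs,
\[
\pi(K\notin\cK_{q_*/2})\le Cm^2e^{-cN}.
\]
Invariance and Lemma~\ref{track}(iv) now give nondegeneracy. Finally, apply Lemma~\ref{track}(i) and \eqref{mf1} at time $\lceil\ell/|\log\lambda|\rceil$ to obtain \eqref{statmom}.
\end{proof}

\section{Proofs of the cutoff theorems}\label{s6}

We first treat nondegenerate data. Separated data are handled by restarting the chain at the time $t_1$ of Lemma~\ref{track}(iv).

Given $\delta$-nondegenerate $X,X'\in[-1,1]^{N\times m}$ with Gram matrices $K,K'$, we use the path
\begin{equation}\label{path}
X(s)=\begin{pmatrix}X\cos s\\ X'\sin s\end{pmatrix}\in[-1,1]^{2N\times m},\qquad 0\le s\le\pi/2 .
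\end{equation}
At its endpoints, the chains have the laws of those started from $X$ and $X'$ at all positive times. Along the path,
\[
K(X(s))=K\cos^2s+K'\sin^2s\succeq\delta I,\qquad
N^{-1}X(s)^\top\dot X(s)=(K'-K)\sin s\cos s .
\]
For $\Delta_0=\dot X(s)$, column $b$ therefore has
\begin{equation}\label{pathdata}
w_0\le1,\qquad r\le|K_{bb}-K'_{bb}|,\qquad \sigma\le2\bigl(|K^\circ e_b|+|K'^\circ e_b|\bigr).
\end{equation}

\subsection{The upper bound and uniqueness}

\begin{proposition}\label{upper}
For $\delta$-nondegenerate $X,X'$ and $t\le C_0\ell$,
\[
\|P^t(X,\cdot)-P^t(X',\cdot)\|_{\TV}\le C\bigl(s_t(K)+s_t(K')+m\lambda^t\bigr)+\text{negligible}.
\]
\end{proposition}

\begin{proof}
The bound is trivial for $t\le1$. Put $T=t-1\ge1$, and let $f\in C^1$ be $1$-Lipschitz for the Frobenius norm. By \eqref{rep}, \eqref{tan2} and \eqref{pathdata}, summed in squares over the columns,
\[
\Bigl|\frac d{ds}P^Tf(X(s))\Bigr|\le\E\|\Delta_T\|_F
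\le C\bigl(s_T(K)+s_T(K')+\sqrt{Nm}\,\eps\lambda^T\bigr).
\]
Here $\sqrt{Nm}\,\eps=m$. Kantorovich duality gives a coupling of $X_T$ and $X_T'$ for which $\E\|X_T-X_T'\|_F$ obeys the same bound. By Lemma~\ref{track}(iii), $X_T$ is nondegenerate with overwhelming probability. Apply Lemma~\ref{smooth} to the last transition.
\end{proof}

By \eqref{statmom}, every invariant law $\pi$ on $\cX$ satisfies $\E_\pi s_t\le Cm\lambda^t$. Averaging Proposition~\ref{upper} over two invariant laws, with $t=\lceil2\ell/|\log\lambda|\rceil$, shows that their distance is $o(1)$. If they were distinct, the normalized positive and negative parts of their difference would be mutually singular invariant laws on $\cX$. Hence $\pi$ is unique for large $N$. Averaging over $X'\sim\pi$ gives, for nondegenerate $X$,
\begin{equation}\label{upnd}
d_X(t)\le C(s_t+m\lambda^t)+\text{negligible}.
\end{equation}

\subsection{Fluctuations of linear statistics}

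\begin{proposition}\label{fluct}
Let $X$ be $\delta$-nondegenerate, and let $B$ be symmetric with $\|B\|_F\le1$. For $T\le C_0\ell$,
\[
N\,\E\langle B,K_T-\bar K_T\rangle^2\le C\Bigl(1+\frac{m^2\lambda^{2T}}N+\frac{\ell^2s_T^2}N\Bigr).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The bias.}
By Lemma~\ref{track}(i), the diagonal contributes at most $Cm/N$ to $N\|\E K_T-\bar K_T\|_F^2$. For $a\ne b$, apply Proposition~\ref{tangent} with $m=2$ along the path \eqref{path} from $(x_a,x_b)$ to $(x_a,-x_b)$. Both columns have $r=0$ and $\sigma\le C|K_{ab}|$. Arrange the vectors $y_T$ and $\bar y_T$ as columns of $2\times2$ matrices. By \eqref{rep} and \eqref{DV}, the derivative of $\E K_T-\bar K_T$ along the path is $\E(y_T-\bar y_T)$ plus its transpose. Since $\phi$ is odd, the off-diagonal entry of $\E K_T-\bar K_T$ takes opposite values at the endpoints. Thus \eqref{tan1} gives
\[
|\E K_{T,ab}-\bar K_{T,ab}|\le C\lambda^T\bigl(T|K_{ab}|/\sqrt N+1/N\bigr).
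\]
Summing the squares gives the stated bound for the bias.

\emph{Step 2: A gradient bound.}
Put $F(Y)=\langle B,K(Y)\rangle$ and $f_j=P^jF$. Let $Y$ be $(\delta^2/4)$-nondegenerate, and start the tangent from $Y$ in a direction $\Delta$. For each column,
\[
\sigma\le2\|K(Y)\|^{1/2}w_0,
\]
because $|y_0|\le\|K(Y)\|^{1/2}w_0$ and $|K(Y)e_b|^2\le\|K(Y)\|$. By \eqref{rep}, $\partial_\Delta f_j(Y)=2\E\langle B,X_j^\top\Delta_j/N\rangle$. Hence \eqref{ybar} and \eqref{tan1} give
\begin{equation}\label{grad}
\|\nabla f_j(Y)\|_F\le C\lambda^j\|K(Y)\|^{1/2}/\sqrt N .
\end{equation}
For arbitrary $Y$ in the cube, the inequality $\E\|\Delta_j\|_F^2\le A^{2j}\|\Delta\|_F^2$ bounds this gradient by $N^C$.

\emph{Step 3: The variance.}
The map $W\mapsto\phi(WX_t)$ is $\sqrt{N\|K_t\|}$-Lipschitz. Decomposing into martingale increments and applying (W1), we find
\[
\Var F(X_T)=\sum_{t<T}\E\Var\bigl(f_{T-t-1}(X_{t+1})\mid\cF_t\bigr)
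\le C\sum_{t<T}\E\bigl[\|K_t\|\,\|\nabla f_{T-t-1}(X_{t+1})\|_F^2\bigr].
\]
By \eqref{grad} and Lemma~\ref{track}(ii)--(iii), up to a negligible term,
\[
N\Var F(X_T)\le C\sum_{t<T}\lambda^{2(T-t)}\bigl(1+\lambda^t\|K^\circ\|_F\bigr)^2\le C\bigl(1+Ts_T^2/N\bigr).\qedhere
\]
\end{proof}

Start from $\pi$ and take $T=\lceil2\ell/|\log\lambda|\rceil$. Then $s_T\le1$ for every initial state. Propositions~\ref{local} and~\ref{fluct}, together with \eqref{mf1}, give
\begin{equation}\label{statlin}
N\,\E_\pi\langle B,K-q_*I\rangle^2\le C .
\end{equation}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{quant}]
\emph{Step 1: The distinguishing statistic.}
We may assume $s_t>0$ for the lower bound. Put $g=\|\bar K_t-q_*I\|_F$, so that $g\ge cs_t/\sqrt N$, and let $B=(\bar K_t-q_*I)/g$. Test the two laws on the event $\{\langle B,K-q_*I\rangle\ge g/2\}$. Chebyshev's inequality and \eqref{statlin} give
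\begin{equation}\label{cheb}
1-d_X(t)\le Cs_t^{-2}\bigl(1+N\,\E\langle B,K_t-\bar K_t\rangle^2\bigr).
\end{equation}
For nondegenerate $X$, the theorem follows from \eqref{upnd}, \eqref{cheb} and Proposition~\ref{fluct}.

\emph{Step 2: Separated data.}
Let $t_1$ be as in Lemma~\ref{track}(iv), so that $\lambda^{-t_1}\le Cm^\gamma$. If $t<t_1$, then $m^\gamma\lambda^t\ge c$. The upper bound is trivial in this case. The lower bound follows from \eqref{cheb}, since $N\E\|K_t-\bar K_t\|_F^2\le Cm^2$.

Let $t\ge t_1$ and $j=t-t_1$. With overwhelming probability, $X_{t_1}$ is $\delta'$-nondegenerate and the segment from $\bar K_{t_1}$ to $K_{t_1}$ lies in $\cK_{\delta/2}$. By Lemma~\ref{track}(i), \eqref{mf1} and \eqref{mf3},
\[
\E s_j(K_{t_1})^2\le C\bigl(s_t^2+m^{2+2\gamma}\lambda^{2t}\bigr),\qquad
N\,\E\|\cV^j(K_{t_1})-\bar K_t\|_F^2\le Cm^{2+2\gamma}\lambda^{2t}.
\]
Apply \eqref{upnd} and Proposition~\ref{fluct} conditionally on $X_{t_1}$, for the remaining $j$ steps. The first gives the upper bound. The second, the two displayed estimates and \eqref{cheb} give the lower bound.
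\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Existence and uniqueness were proved above. We have $t_N=O(\ell)$. Since $\mu<\lambda$, the definitions \eqref{tN} and \eqref{signal} give
\[
s_{\lfloor t_N+c\rfloor}\le C\lambda^c,\qquad s_{\lfloor t_N-c\rfloor}\ge\lambda^{-c}.
\]
In case (a), $m^{1+\gamma}\lambda^{t_N}\to0$ for every $\gamma$. In the other cases we use
\[
\lambda^{t_N}\le(\sqrt N\|K^\circ\|_F)^{-1}\le\frac{2}{m\sqrt{N\omega_N}} .
\]
In case (b), we may assume $\gamma<1$. Then $m^{1+\gamma/2}\lambda^{t_N}$ is bounded. Since also $\lambda^{t_N}\to0$, we get $m^{1+\gamma/4}\lambda^{t_N}\to0$. In case (c), $m\lambda^{t_N}$ is bounded. Theorem~\ref{quant} now gives \eqref{window}, using the exponent $\gamma/4$ in case (b) and the nondegenerate bounds in case (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{worst}]
Every data set has $s_t\le2m\sqrt N\lambda^t$. Theorem~\ref{quant} with $\gamma=1/4$ gives the upper bound. For the lower bound, fill half of the rows with ones and the rest with independent signs. With high probability, $K_{aa}=1$ and $K_{ab}=1/2+o(1)$ uniformly in $a\ne b$. Such data are $\delta$-separated and satisfy $s_t\ge cm\sqrt N\lambda^t$, so Theorem~\ref{quant} applies again.
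\end{proof}

\begin{proof}[Proof of Corollary~\ref{round}]
Run $X_t$ and $Y_t$ with the same weights. Each rounding has Frobenius error at most $\varrho\sqrt{Nm}$, and $\E\|W\Delta\|_F^2=A^2\|\Delta\|_F^2$. Hence, for $t=t_N+O(1)$,
\[
\sqrt m\,\bigl\|\|Y_t-X_t\|_F\bigr\|_2\le C\varrho N^{3/2}A^t\to0 .
\]
The matrix $X_{t-1}$ is nondegenerate with overwhelming probability. This is Lemma~\ref{track}(iii) in case (c). In cases (a) and (b), it follows from Lemma~\ref{track}(iii)--(iv), because $t_N-t_1\to\infty$. By Lemma~\ref{smooth}, the laws of $Y_t$ and $Q_\varrho X_t$ are at distance $o(1)$. This proves the upper bound.

For the lower bound, $\sqrt N\|K(Y_t)-K(X_t)\|_F\le3\sqrt m\,\|Y_t-X_t\|_F$, and the same estimate applies to rounding a sample from $\pi$. The second-moment bounds behind \eqref{cheb} therefore persist.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{obstruction}]
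The weight matrices are almost surely invertible. Let $\mathcal R$ be the $\sigma$-compact set of pairs $(X,Z)$ such that some choice of $t$ invertible weight matrices maps $X$ to $Z$. For fixed $Z$, its section is contained in the image of an open subset of $\R^{tN^2}$ under the smooth map
\[
(W_1,\dots,W_t)\mapsto W_1^{-1}\phi^{-1}\bigl(\cdots W_t^{-1}\phi^{-1}(Z)\bigr).
\]
Since $tN^2<Nm$, this image is Lebesgue-null. By Fubini's theorem, for almost every $X$, the section $\{Z:(X,Z)\in\mathcal R\}$ is $\nu$-null. It has full measure under $P^t(X,\cdot)$.
\end{proof}

\appendix

\section{Proofs of the common estimates}\label{app}

Let $\alpha_k(q)=(A\sqrt q)^k\E\phi^{(k)}(A\sqrt q\,G)/\sqrt{k!}$ be the coefficients of $\phi(A\sqrt q\,\cdot)$ in the orthonormal Hermite basis. They vanish for even $k$, and $\sum_k\alpha_k(q)^2=V(q)$. Since $\phi'=\operatorname{sech}^2$ has a positive Fourier transform, $(-1)^j\alpha_{2j+1}(q)>0$ for all $q>0$. If $R$ is the correlation matrix of $K$, Mehler's formula gives
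\begin{equation}\label{mehler}
\cV(K)=\sum_{k\text{ odd}}\mathsf A_kR^{\circ k}\mathsf A_k,\qquad \mathsf A_k=\diag\bigl(\alpha_k(K_{aa})\bigr)_{a\le m}.
\end{equation}

\subsection{Proof of Lemma~\ref{mf}}

\begin{proof}
\emph{Step 1: The rates.}
With $u=A\sqrt{q_*}\,G$, Gaussian integration by parts gives
\[
q_*\lambda=\alpha_1(q_*)^2=\E[u\phi(u)]\,\E\phi'(u),\qquad q_*\mu=\E[u\phi(u)\phi'(u)] .
\]
As functions of $|u|$, the factor $u\phi(u)$ is strictly increasing and $\phi'(u)$ is strictly decreasing. Chebyshev's correlation inequality gives $0<\mu<\lambda$. Moreover,
\[
q_*\lambda=\alpha_1(q_*)^2<\sum_k\alpha_k(q_*)^2=q_*<\sum_kk\alpha_k(q_*)^2=q_*\chi(q_*).
\]

\emph{Step 2: The orbit.}
The diagonal entries converge monotonically to $q_*$. On $[\delta,1]$, the ratio $(V(q)-q_*)/(q-q_*)$ lies in a compact subset of $(0,1)$ and equals $\mu+O(|q-q_*|)$. The convergence is therefore geometric, and multiplying the ratios gives the first part of \eqref{mf1}.

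By \eqref{mehler}, a correlation $\rho$ is mapped to $\rho'=\sum_{k\text{ odd}}c_k\rho^k$. Here $c_k\ge0$, $\sum_kc_k\le1$, and $c_1$ is bounded away from $0$ and $1$ uniformly on $\cK_\delta$. Thus
\[
c_1|\rho|\le|\rho'|\le|\rho|\bigl(c_1+(1-c_1)\rho^2\bigr).
\]
The class $\cK_\delta$ is preserved, and the correlations decay geometrically. If $K_{ab}\ne0$, the ratio $\bar K_{t+1,ab}/\bar K_{t,ab}$ is bounded below and equals
\[
\frac{\alpha_1(\bar K_{t,aa})\,\alpha_1(\bar K_{t,bb})}{\sqrt{\bar K_{t,aa}\bar K_{t,bb}}}+O(\bar K_{t,ab}^2).
\]
It converges to $\lambda$ geometrically, which gives the second part of \eqref{mf1}.

\emph{Step 3: The linearization.}
We have $V'(\bar K_{t,bb})=\mu+O(\mu^t)$, which proves the first part of \eqref{mf2}. For $a\ne b$, the first coefficient in \eqref{M} is $\lambda+O(\lambda^t)$ along the orbit. The second vanishes when $\bar K_{t,ab}=0$, and hence is $O(\lambda^t|K_{ab}|)$. Therefore
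\[
|\bar y_{t,a}|\le C\lambda^t|\bar y_{0,a}|+C\sum_{s<t}\lambda^{t-s}\lambda^s|K_{ab}|\,\mu^s|\bar y_{0,b}| .
\]
Summing the geometric series completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lind}}

\begin{proof}
Let $F$ be a function of two coordinates of $h$, with bounded derivatives. The first three moments of $\xi$ and $G$ agree, and each $\xi_j$ enters these coordinates with a coefficient $O(N^{-1/2})$. Replacing the $\xi_j$ by Gaussian variables one at a time therefore changes $\E F(h)$ by $O(nN^{-2})=O(1/N)$. This proves the first formula.

Taylor expansion gives $\E[\xi f(\xi)]=\E f'(\xi)+O(\sup|f'''|)$. With $F(h)=\phi(h_a)\phi'(h_b)$ and $g\sim\mathcal N(0,A^2K)$, this and the preceding replacement yield
\[
\E[\xi_jF(h)]=AN^{-1/2}\sum_cX_{jc}\,\E\partial_cF(g)+O(N^{-3/2}).
\]
Multiply by $AN^{-1/2}v_j$, sum over $j$, and use $\sum_j|v_j|\le\sqrt{2N}|v|$.
\end{proof}

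\subsection{Proof of Lemma~\ref{track}}

\begin{proof}
\emph{Step 1: Entrywise tracking.}
Put $E_t=K_t-\bar K_t$. By Lemma~\ref{lind} and Taylor's formula,
\[
E_{t+1}=D\cV(\bar K_t)[E_t]+\nu_{t+1}+\rho_t,\qquad
|\rho_{t,ab}|\le C\bigl(E_{t,aa}^2+E_{t,ab}^2+E_{t,bb}^2+1/N\bigr).
\]
Each entry of $\nu_{t+1}$ is an average of $N$ bounded, conditionally independent, centered variables. By Hoeffding's inequality, all these entries are at most $\ell^{2/3}/\sqrt N$ in absolute value with overwhelming probability. Duhamel's formula, \eqref{mf3} and induction then give $\max_{a,b}|E_{t,ab}|\le\ell/\sqrt N$.

On this event $\rho_{t,ab}=O(\ell^2/N)$, and always $\|\nu_{t,ab}\|_2\le N^{-1/2}$. The same formula therefore gives $\|E_{t,ab}\|_2\le C/\sqrt N$. It follows that $\E|\rho_{t,aa}|\le C/N$. Taking expectations in the diagonal recursion completes the proof of (i).

\emph{Step 2: A matrix inequality.}
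Let $\Sigma=\E[K_{t+1}\mid\cF_t]$. Conditionally on $\cF_t$, the rows of $X_{t+1}(\Sigma+I)^{-1/2}$ are independent, have squared norm at most $m$, and have second-moment matrix at most $I$. The matrix Bernstein inequality gives $\pm(K_{t+1}-\Sigma)\preceq\eta(\Sigma+I)$ except with probability $2me^{-c\ell^2}$. By Lemma~\ref{lind}, $\|\Sigma-\cV(K_t)\|\le C\eps^2$. Hence, with overwhelming probability, for all $t\le C_0\ell$,
\begin{equation}\label{loew}
(1-\eta)\cV(K_t)-2\eta I\preceq K_{t+1}\preceq(1+\eta)\cV(K_t)+2\eta I .
\end{equation}
We work on the intersection of this event with that of Step~1.

\emph{Step 3: The largest eigenvalue.}
In \eqref{mehler} for $K_t$, the term $k=1$ has norm at most $\lambda(1+C\mu^t+C\eta)\|K_t\|$. The sum of the other terms has diagonal entries at most one. Its off-diagonal entries are bounded by
\[
C|K_{t,ab}|^3\le C\lambda^{3t}|K_{ab}|+C\ell^3N^{-3/2}.
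\]
Thus \eqref{loew} gives
\[
\|K_{t+1}\|\le\lambda(1+C\mu^t+C\eta)\|K_t\|+C+C\lambda^{3t}\|K^\circ\|_F .
\]
Since $\|K_0\|\le1+\|K^\circ\|_F$ and $\eta\ell\to0$, iteration completes the proof of (ii).

\emph{Step 4: The smallest eigenvalue.}
Let $\kappa_t$ be the smallest eigenvalue of the correlation matrix $R_t$ of $K_t$. By the Schur product theorem, $R_t^{\circ k}\succeq\kappa_tI$ for all $k\ge1$. Hence \eqref{mehler} gives $\cV(K_t)\succeq\kappa_t\diag\cV(K_t)$. The diagonal entries are at least $\delta/2$, so \eqref{loew} implies $\kappa_{t+1}\ge\kappa_t-C\eta$. If $K\succeq\delta I$, then $\kappa_0\ge\delta$ and $\kappa_t\ge\delta/2$ for all $t\le C_0\ell$. This proves (iii).

For (iv), we may assume $m\ge2$. At time $t_1-1$, all correlations are at most
\[
\min\{1-\delta/2,\ Cm^{-\gamma}+C\ell/\sqrt N\}\le m^{-\gamma'}
\]
in absolute value, for some constant $\gamma'>0$. Fix an odd $k\ge2/\gamma'$. Then $\|R_{t_1-1}^{\circ k}-I\|\le1/m\le1/2$. All terms in \eqref{mehler} are positive semidefinite, and $|\alpha_k|$ is bounded below on $[\delta/2,1]$. Thus $\cV(K_{t_1-1})\succeq cI$, and \eqref{loew} proves (iv).
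\end{proof}

\end{document}
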